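\documentclass[11pt]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newcommand{\C}{\mathcal C}
\newcommand{\R}{\mathbb R}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Top}{top}
\DeclareMathOperator{\dist}{dist}

\title{Omitted values and smooth partitions of unity on spaces $\C(K)$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{46B03, 46B26}

\begin{document}
\maketitle

\section{Introduction}

This note gives short proofs of the two theorems of H\'ajek and Haydon
\cite{HH} on smoothness in the real Banach space $\C(K)$, where $K$ is compact
and Hausdorff. Their main result (Theorem~1 below) says that a single
\emph{bump function} of class $\C^m$ on $\C(K)$, meaning a non-zero real
function with bounded support, is enough to produce partitions of unity and a
Talagrand operator of that class. In particular, every continuous real function
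on such a space is a uniform limit of $\C^m$ functions. Their other result
(Theorem~2) obtains a $\C^\infty$ norm from a norm with locally uniformly rotund
(LUR) dual.

In \cite{HH} the Talagrand operator is built from ``admissible'' finite subsets
of $K$. Partitions of unity are then obtained by transfinite induction on the
height of $K$. Each step uses a theorem of Haydon \cite[Theorem~2]{H}, which in
turn rests on a criterion of Toru\'nczyk \cite{T}. The way back from a Talagrand
operator to a bump function is \cite[Corollary~3]{H}, which depends on the
construction of a special norm on $\ell_\infty(L)\oplus c_0(L)$. Johanis
\cite{J} has since found another general criterion for smooth partitions of
unity, and Bible \cite{B} has extended Theorem~2 to spaces with suitable
boundaries.

We use none of these results. Our starting point is that, when $K$ is scattered,
each $f\in\C(K)$ omits a dense set of rational values. The functions that omit a
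given finite set of rationals form an open subset of $\C(K)$. There are only
countably many of these open sets, and their connected components form a base
for the norm topology. This lets us write down a partition of unity by the
product formula familiar from separable spaces (compare \cite{BF}), and a
Talagrand operator by another explicit formula. We keep two devices from the
proof of Theorem~1 in \cite{HH}: composing a bump function with a map
$f\mapsto\theta\circ f$, and selecting the points of highest Cantor--Bendixson
rank in a closed set.

Apart from elementary calculus and topology, we need only the classical fact
from which \cite{HH} also starts: \emph{if $\C(K)$ has a $\C^1$ bump function,
then $K$ is scattered}, that is, each non-empty subset of $K$ has a relatively
isolated point. Indeed, a space with such a bump is Asplund
\cite[Chapter~II]{DGZ}, and $\C(K)$ is Asplund only for scattered $K$
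\cite[Theorem~18]{NP}.

Smoothness is meant in the Fr\'echet sense, and supports are closed. A Banach
space \emph{admits partitions of unity of class $\C^m$} if, for each open cover,
there is a family of non-negative $\C^m$ functions with sum $1$ whose supports
form a locally finite refinement of the cover. A \emph{Talagrand operator of
class $\C^m$} is a continuous, possibly non-linear, map
$T:\C(K)\to c_0(K\times\Gamma)$, for some set $\Gamma$, such that
\begin{enumerate}
\item[(i)] if $f\ne0$, then $(Tf)(t,u)\ne0$ for some pair $(t,u)$ with
$|f(t)|=\|f\|_\infty$;
\item[(ii)] every coordinate $f\mapsto(Tf)(t,u)$ is of class $\C^m$ away from
its zero set.
\end{enumerate}
Continuity is left tacit in \cite{HH}, but it is a hypothesis of the result
\cite[Corollary~3]{H} applied there. We return to this in the final section.

\section{Omitted values of functions on compact scattered spaces}

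The first lemma is a weak form of Rudin's theorem \cite{Ru} that a continuous
function on a compact scattered space has countable range.

\begin{lemma}\label{gaps}
If $K$ is compact and scattered and $f\in\C(K)$, then the rationals outside
$f(K)$ are dense in $\R$.
\end{lemma}

\begin{proof}
Since $f(K)$ is closed, it suffices to show that it contains no non-empty open
interval $J$. If it did, compactness and Zorn's lemma would give a minimal
closed set $H\subseteq K$ with $f(H)\supseteq J$. Let $t$ be isolated in $H$.
Then $H\setminus\{t\}$ is compact, so its image is closed. This image contains
$J\setminus\{f(t)\}$, and hence $J$, contrary to minimality.
\end{proof}

From now on $S$ denotes a non-empty finite set of rationals, and
\[
W_S=\{f\in\C(K): f(K)\cap S=\emptyset\}.
\]
This set is open in $\C(K)$, so its connected components are open too.
Evaluation at a point of $K$ maps each component to a connected subset of
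$\R\setminus S$. Therefore:
\begin{equation}\tag{$*$}\label{same}
\parbox{0.82\textwidth}{if $f$ and $g$ lie in the same component of $W_S$ and
$t\in K$, then no point of $S$ lies between $f(t)$ and $g(t)$.}
\end{equation}

\begin{lemma}\label{base}
If $K$ is compact and scattered, the components of the sets $W_S$ form a base
for the norm topology of $\C(K)$.
\end{lemma}

\begin{proof}
Given $f$ and $\epsilon>0$, use Lemma~\ref{gaps} to choose rationals
$a_0<\dots<a_k$ outside $f(K)$ with $f(K)\subseteq(a_0,a_k)$ and
$a_i-a_{i-1}<\epsilon$ for all $i$. Let $S=\{a_0,\dots,a_k\}$. Then $f\in W_S$,
and by \eqref{same} each $g$ in the component of $f$ satisfies
$\|g-f\|_\infty<\epsilon$.
\end{proof}

\section{Detecting omitted values with a bump function}

We need a standard piece of calculus, which also appears as
\cite[Lemma~3]{HH}.

\begin{lemma}\label{comp}
If $\theta:\R\to\R$ is of class $\C^\infty$ and has compact support, then
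$N_\theta(f)=\theta\circ f$ defines a $\C^\infty$ map of $\C(K)$ into itself.
\end{lemma}

\begin{proof}
Taylor's formula gives
\[
\|N_\theta(f+h)-N_\theta(f)-N_{\theta'}(f)\,h\|_\infty
\le\tfrac12\|\theta''\|_\infty\|h\|_\infty^2 .
\]
So $N_\theta$ is differentiable, in particular continuous, and
$DN_\theta=M\circ N_{\theta'}$, where the bounded linear map $M$ sends $g$ to
the operator of multiplication by $g$. Hence, if all the maps $N_\theta$ are of
class $\C^k$, they are all of class $\C^{k+1}$.
\end{proof}

\begin{proposition}\label{cut}
Suppose that $\C(K)$ has a bump function of class $\C^m$. Then there are finite
sets of rationals $S_n$ and $\C^m$ functions $\psi_n:\C(K)\to[0,1]$
$(n=1,2,\dots)$ such that
\begin{enumerate}
\item[(a)] $\supp\psi_n\subseteq W_{S_n}$;
\item[(b)] for every $S$ and every $f\in W_S$, there is an $n$ such that $S_n=S$
and $\psi_n=1$ on a neighbourhood of $f$.
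\end{enumerate}
\end{proposition}

\begin{proof}
Translating and dilating the bump, and composing it with a smooth real function,
we get a $\C^m$ function $b:\C(K)\to[0,1]$ with $b(0)=1$ and $b(f)=0$ for
$\|f\|_\infty\ge1$. For each $S$ and each positive integer $k$, choose a
$\C^\infty$ function $\theta_{S,k}$ on $\R$ that equals $1$ on $S+[-1/k,1/k]$
and vanishes outside $S+[-2/k,2/k]$. By Lemma~\ref{comp}, the function
\[
\psi_{S,k}(f)=b(\theta_{S,k}\circ f)
\]
is of class $\C^m$. Let $\|g-f\|_\infty<1/k$. If $f\notin W_S$, then
$\theta_{S,k}\circ g$ takes the value $1$, so $\psi_{S,k}(g)=0$. If $f\in W_S$
and $k$ is so large that $\dist(f(K),S)>3/k$, then $\theta_{S,k}\circ g=0$, so
$\psi_{S,k}(g)=1$. It remains to list the countably many pairs $(S,\psi_{S,k})$
in a sequence.
\end{proof}

\section{Formulas for a Talagrand operator and a partition of unity}

\begin{theorem}[H\'ajek and Haydon]
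For a compact space $K$ and $m\in\{1,2,\dots,\infty\}$, these statements are
equivalent:
\begin{enumerate}
\item $\C(K)$ has a bump function of class $\C^m$;
\item $\C(K)$ has a Talagrand operator of class $\C^m$;
\item $\C(K)$ admits partitions of unity of class $\C^m$.
\end{enumerate}
\end{theorem}

Assume (1) first. Then $K$ is scattered. Take $S_n$ and $\psi_n$ from
Proposition~\ref{cut}, and call the components of $W_{S_n}$ the
\emph{$n$-cells}. They are open, so (a) shows that, for each $n$,
\begin{equation}\tag{$**$}\label{local}
\parbox{0.82\textwidth}{every point of $\C(K)$ has a neighbourhood that either
lies in a single $n$-cell or misses $\supp\psi_n$.}
\end{equation}
Consequently, $\psi_n$ stays of class $\C^m$ when it is multiplied by any scalar
or vector valued function that is constant on each $n$-cell. Both of the
following constructions rest on this.

\begin{proof}[Proof that \textup{(1)} implies \textup{(2)}]
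Let $K^{(\alpha)}$ be the Cantor--Bendixson derived sets: $K^{(0)}=K$, the set
$K^{(\alpha+1)}$ consists of the non-isolated points of $K^{(\alpha)}$, and
intersections are taken at limit ordinals. These closed sets are eventually
empty. So, by compactness, a non-empty closed $H\subseteq K$ meets a last one,
$K^{(\alpha)}$. The set $\Top H=H\cap K^{(\alpha)}$ is compact and discrete,
hence finite. Put $\Top\emptyset=\emptyset$.

Let $\Gamma$ be the set of those $n$ for which $S_n$ has the form
$\{-a_n,a_n\}$ with $a_n>0$. For $n\in\Gamma$ and $t\in K$ define
\[
A_n(f)=\Top\{s\in K:|f(s)|\ge a_n\},\qquad
(Tf)(t,n)=2^{-n}\psi_n(f)\,\chi_{A_n(f)}(t).
\]
By \eqref{same}, $A_n$ is constant on each $n$-cell. Hence
$T_nf=\psi_n(f)\chi_{A_n(f)\times\{n\}}$ defines a $\C^m$ map into the unit ball
of $c_0(K\times\Gamma)$. So $T=\sum_{n\in\Gamma}2^{-n}T_n$ is a continuous map
into $c_0(K\times\Gamma)$, and its coordinates are of class $\C^m$.

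To check (i), let $f\ne0$. Let $K^{(\alpha)}$ be the last derived set containing
a point $t$ with $|f(t)|=\|f\|_\infty$, and fix such a $t$. On the compact set
$K^{(\alpha+1)}$ we have $|f|<\|f\|_\infty$. So Lemma~\ref{gaps} gives a
rational $a\in(0,\|f\|_\infty)$, omitted by $|f|$, such that $|f|<a$ on
$K^{(\alpha+1)}$. By (b) there is $n\in\Gamma$ with $a_n=a$ and $\psi_n(f)=1$.
The set $\{s:|f(s)|\ge a\}$ contains $t$ and misses $K^{(\alpha+1)}$. Thus
$t\in A_n(f)$, and $(Tf)(t,n)=2^{-n}\ne0$.
\end{proof}

\begin{proof}[Proof that \textup{(1)} implies \textup{(3)}]
Given an open cover $\mathcal U$ of $\C(K)$, let $\mathcal G_n$ be the family of
those $n$-cells that lie in some member of $\mathcal U$, and let $G_n$ be their
union. Define $\C^m$ functions with values in $[0,1]$ by
\[
h_n=\psi_n\chi_{G_n},\qquad
p_{n,C}=\psi_n\chi_C\prod_{j<n}(1-h_j)\qquad(n\ge1,\ C\in\mathcal G_n).
\]
The support of $p_{n,C}$ lies in $W_{S_n}\cap\overline C=C$, and so in a member
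of $\mathcal U$.

Fix $f\in\C(K)$. By Lemma~\ref{base}, $f$ belongs to a component of some $W_S$
that lies in a member of $\mathcal U$. By (b), there is therefore an $N$ such
that $h_N=1$ on an open neighbourhood $V$ of $f$. This $V$ misses
$\supp p_{n,C}$ whenever $n>N$. By \eqref{local} we may shrink $V$ so that, for
each $n\le N$, it meets $\supp p_{n,C}$ for at most one $C$. Thus the supports
form a locally finite family. Finally, on $V$ the sum telescopes:
\[
\sum_{n,C}p_{n,C}=\sum_{n\le N}h_n\prod_{j<n}(1-h_j)
=1-\prod_{j\le N}(1-h_j)=1.\qedhere
\]
\end{proof}

\begin{proof}[Proof that each of \textup{(2)} and \textup{(3)} implies
\textup{(1)}]
If (3) holds, take a partition of unity for the cover by open balls of
radius~$1$. Any non-zero member of it is a bump function.

Now let $T$ be as in (2). Choose a $\C^\infty$ function $\sigma:\R\to[0,1]$ with
$\sigma(x)=0$ for $|x|\le1$ and $\sigma(x)=1$ for $|x|\ge2$. Adapting the usual
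product formula for a bump on $c_0$, set
\[
b(f)=\prod_{n\ge1}\ \prod_{(t,u)\in K\times\Gamma}
\Bigl[1-\sigma\bigl(3f(t)^n\bigr)\,\sigma\bigl(n\,(Tf)(t,u)\bigr)\Bigr],
\]
understood as the infimum of the finite subproducts. Then $b(0)=1$. Each factor
is of class $\C^m$, by (ii) and because it equals $1$ near any zero of the
continuous function $f\mapsto(Tf)(t,u)$.

If $\|f\|_\infty\ge1$, take $(t,u)$ as in (i), and $n$ with $n|(Tf)(t,u)|>2$.
Since also $3|f(t)|^n>2$, the corresponding factor vanishes on a neighbourhood
of $f$, and so does $b$.

If $\|f\|_\infty<r<1$, take $N$ with $3r^N\le1$, and let $F$ be the finite set
on which $|Tf|\ge1/(2N)$. On the neighbourhood of $f$ given by $\|g\|_\infty<r$
and $\|Tg-Tf\|_\infty<1/(2N)$, a factor can differ from $1$ only if $n<N$ and
$(t,u)\in F$. So there $b$ is a finite product of $\C^m$ functions. Hence $b$ is
a bump function of class $\C^m$.
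\end{proof}

\section{Smooth norms from a dual LUR norm}

\begin{theorem}[H\'ajek and Haydon]
If $\C(K)$ has an equivalent norm whose dual norm is LUR, then it has an
equivalent norm of class $\C^\infty$ away from $0$.
\end{theorem}

The norm will be a generalized Orlicz norm, as in \cite{HH}. There its
parameters are infinite products attached to a decomposition of $K$ into
countably many discrete sets, supplied by a theorem of Raja \cite{Ra}. We read
them directly from the given dual norm $\|\cdot\|^*$. Put
$\rho(t)=\|\delta_t\|^*$, where $\delta_t$ is evaluation at $t$. By equivalence
of norms, $\rho$ is bounded, and there is $c>0$ with $\rho\ge c$ and
$\|\delta_s-\delta_t\|^*\ge c$ for $s\ne t$. The next lemma is an instance of
the well-known weak* Kadec property of dual LUR norms.

\begin{lemma}\label{kadec}
For each $t\in K$ there are an open neighbourhood $V_t$ of $t$ and a number
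$\beta(t)\in(\rho(t),2\rho(t))$ such that $\rho\ge\beta(t)$ on
$V_t\setminus\{t\}$.
\end{lemma}

\begin{proof}
Local uniform rotundity at $\delta_t$ gives $\epsilon\in(0,\rho(t))$ such that
$\|\mu-\delta_t\|^*<c$ whenever $\|\mu\|^*<\rho(t)+\epsilon$ and
$\|\mu+\delta_t\|^*>2\rho(t)-\epsilon$. Take $\beta(t)=\rho(t)+\epsilon$ and
$V_t=\{s:\|\delta_s+\delta_t\|^*>2\rho(t)-\epsilon\}$. This set is open because
dual norms are weak* lower semicontinuous.
\end{proof}

\begin{proof}[Proof of Theorem 2]
Choose even convex $\C^\infty$ functions $\phi_t:\R\to[0,\infty)$ that vanish on
$[-\rho(t),\rho(t)]$ and satisfy $\phi_t(\beta(t))=2$. Put
\[
\Phi(f)=\sum_{t\in K}\phi_t(f(t))\in[0,\infty],\qquad
B=\{f\in\C(K):\Phi(f)\le1\}.
\]
The function $\Phi$ is even, convex and lower semicontinuous. The set $B$
contains all $f$ with $\|f\|_\infty\le c$, and each $f\in B$ satisfies
$|f|<\beta<2\rho$. So $B$ is the closed unit ball of an equivalent norm
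$\|\cdot\|$.

Let $f\in B$. For each $t$ choose $\eta_t>0$ with $|f(t)|+\eta_t<\beta(t)$. The
open sets $\{s\in V_t:|f(s)|+\eta_t<\beta(t)\}$ cover $K$, so those with $t$ in
some finite set $F$ already do. If $\|g-f\|_\infty<\min_{t\in F}\eta_t$ and
$s\notin F$, Lemma~\ref{kadec} gives $|g(s)|<\beta(t)\le\rho(s)$ for some
$t\in F$, whence $\phi_s(g(s))=0$. Thus $\Phi$ is a finite sum near $f$, and so
is of class $\C^\infty$ on an open set containing $B$.

It follows that $\Phi=1$ on the boundary of $B$. Conversely, if $\Phi(f)=1$,
then convexity and $\Phi(0)=0$ give $\Phi(\lambda f)\ge\lambda$ for $\lambda>1$,
so that $\|f\|=1$ and $D\Phi(f)f\ge1$. Hence, for $g\ne0$, the number
$\lambda=\|g\|$ is the unique positive solution of $\Phi(g/\lambda)=1$, and the
derivative with respect to $\lambda$ is non-zero there. The implicit function
theorem completes the proof.
\end{proof}

\section{Remarks}

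The Talagrand operator constructed in Theorem~1 has a countable index set
$\Gamma$, whatever the size of $K$. The construction also shows why continuity
belongs in the definition. Replace $\psi_n$ by the indicator function of
$W_{S_n}$. For every scattered $K$, and without any bump function, the same
formula then gives a map satisfying (i) and (ii) with $m=\infty$, each
coordinate being constant on the open set where it is non-zero. So, without
continuity, the implication from (2) to (1) would assert that every Asplund
space $\C(K)$ has a $\C^\infty$ bump, which is claimed neither in \cite{HH} nor
here.

It is noted in \cite{HH} that the smooth norm in Theorem~2 can be taken
arbitrarily close to the supremum norm. The proof above gives this too, on
replacing $\rho$ and $\beta$ by $1+\epsilon\rho$ and $1+\epsilon\beta$ for small
$\epsilon>0$.

\begin{thebibliography}{10}

\bibitem{B} V.~Bible, \emph{Using boundaries to find smooth norms}, Studia
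Math. \textbf{224} (2014); arXiv:1311.1408.

\bibitem{BF} R.~Bonic and J.~Frampton, \emph{Smooth functions on Banach
manifolds}, J. Math. Mech. \textbf{15} (1966), 877--898.

\bibitem{DGZ} R.~Deville, G.~Godefroy and V.~Zizler, \emph{Smoothness and
renormings in Banach spaces}, Pitman Monographs and Surveys in Pure and Applied
Mathematics 64, Longman, Harlow, 1993.

\bibitem{HH} P.~H\'ajek and R.~Haydon, \emph{Smooth norms and approximation in
Banach spaces of the type $\C(K)$}, Q. J. Math. \textbf{58} (2007), 221--228.
Numbering as in arXiv:math/0610421.

\bibitem{H} R.~Haydon, \emph{Smooth functions and partitions of unity on certain
Banach spaces}, Quart. J. Math. Oxford (2) \textbf{47} (1996), 455--468.
Numbering as in arXiv:math/9509216.

\bibitem{J} M.~Johanis, \emph{Smooth partitions of unity on Banach spaces},
J. Funct. Anal. \textbf{273} (2017).

\bibitem{NP} I.~Namioka and R.~R.~Phelps, \emph{Banach spaces which are Asplund
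spaces}, Duke Math. J. \textbf{42} (1975), 735--750.

\bibitem{Ra} M.~Raja, \emph{On dual locally uniformly rotund norms}, Israel J.
Math. \textbf{129} (2002), 77--91.

\bibitem{Ru} W.~Rudin, \emph{Continuous functions on compact spaces without
perfect subsets}, Proc. Amer. Math. Soc. \textbf{8} (1957), 39--42.

\bibitem{T} H.~Toru\'nczyk, \emph{Smooth partitions of unity on some
non-separable Banach spaces}, Studia Math. \textbf{46} (1973), 43--51.

\end{thebibliography}
\end{document}
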